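\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\begin{document}

\title[Periodic diffeomorphisms of spheres]{Periodic diffeomorphisms and exotic isotopy classes of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which subgroups of squarefree order of $bP_{4k}\subset\pi_0\Diff^+(S^{4k-2})$ are realized by finite groups of diffeomorphisms. In particular, $bP_{4k}$ has a non-trivial class of odd order containing a periodic map if and only if $2k-1$ is composite. We show that all periodic and all odd maps in $\Diff^+(S^6)$ are isotopic to the identity, which answers questions of Abresch, Dur\'an, P\"uttmann and Rigas, and that Nielsen realization fails for $S^n$ whenever $n\ge6$ and $n\equiv0,2,6\pmod 8$.
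\end{abstract}

\maketitle

\section{Introduction}

An isotopy class of orientation preserving diffeomorphisms of $S^n$ is called \emph{periodic} if it contains a map of finite order. A subgroup of $\pi_0\Diff^+(S^n)$ is said to \emph{lift} if some finite group of diffeomorphisms projects isomorphically onto it. For $n\ge5$ the group $\pi_0\Diff^+(S^n)$ is the group $\Theta_{n+1}$ of homotopy spheres, so a lift turns the connected sum of exotic spheres into the composition of symmetries of the standard sphere.

Abresch, Dur\'an, P\"uttmann and Rigas \cite{ADPR} proved that every orientation reversing isotopy class of $S^6$ contains a free involution, and asked which orientation preserving classes are periodic. Specifically, they asked for a map of order $7$ in the class $4\in\Z_{28}\cong\Theta_7$, and whether the class $14$ contains an involution, or an odd map. Kupers asked whether the whole group $\Theta_{n+1}$ lifts. His question is recorded in \cite{MT}, where Schultz is credited with some cases. Schultz's paper \cite{Sch1} on periodic classes is the closest earlier work. We have not had access to its text, and special cases of our statements about maps of prime period may appear there.

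A related line of work concerns the normal bundles of fixed point sets. Ewing \cite{Ew} showed that for an action of $\Z_p$ on a sphere, $p$ an odd prime, the normal eigenbundles have trivial rational Chern classes, unless the fixed point set is a surface and $2$ has odd order modulo $p$. Actions with exotic equivariant tangent bundles were constructed by Schultz \cite{Sch2}.

In this paper we show that Ewing's exceptional case accounts for all periodic classes of odd order in $bP_{4k}$, and we find out exactly when it produces one. For $k\ge2$ put $a_k=1$ if $k$ is even and $a_k=2$ if $k$ is odd, and let
\begin{gather*}
r_k=a_k\cdot\prod\bigl\{\,p \text{ prime}\;\big\vert\; p \text{ divides } 2^d-1 \text{ for a proper divisor } d \text{ of } 2k-1\,\bigr\}.
\end{gather*}
Our main result (Theorem~\ref{t:main}) is that \emph{a subgroup of $bP_{4k}$ of squarefree order lifts to $\Diff^+(S^{4k-2})$ if and only if its order divides $r_k$}. It comes with the following complements:

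\begin{itemize}
\item For classes of odd order, nothing is gained by allowing an arbitrary period. The periodic classes of odd order in $bP_{4k}$ are exactly the elements of odd order dividing $r_k$, provided that $r_k$ has no Wieferich prime factor, that is, no factor $p$ with $p^2\mid2^{p-1}-1$. (The known Wieferich primes are $1093$ and $3511$.) The first examples are maps of order $7$ on $S^{18}$ and of order $217$ on $S^{30}$. Under the same proviso, for $k$ even a subgroup of $bP_{4k}$ of any order lifts if and only if this order divides $r_k$.

\item On $S^6$ no exotic class is periodic, and none contains an odd map (Theorems~\ref{t:six} and~\ref{t:oddmap}). This settles the three questions of \cite{ADPR} for that sphere.

\item The answer to Kupers' question is negative for all $n\ge6$ with $n\equiv0,2,6\pmod8$. It is not always negative: the group $\pi_0\Diff^+(S^{23})\cong\Z_2$ lifts (Theorem~\ref{t:nielsen}).

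\item The obstructions come from a formula that reads off the isotopy class of a periodic map from the determinants of two equivariant indices (Section~\ref{s:det}). The examples come from surgery. There the main difficulty is to keep the sphere standard and the class inside $bP_{4k}$ without destroying the class; we do this with the Adams conjecture and the Segal conjecture (Section~\ref{s:construction}).
\end{itemize}

The general problem is not settled here. We do not classify the periodic classes of even order, or those outside $bP_{4k}$; see the end of Section~\ref{s:real}.

\subsection*{Preliminaries}

We use the following facts (see \cite{KM,MM,Wall}). The isotopy class $[f]$ of $f\in\Diff^+(S^n)$ is identified with the twisted sphere $\Sigma_f$. The mapping torus $T_f$ is diffeomorphic to $(S^n\times S^1)\,\#\pm\Sigma_f$. With $\mathrm B_{2k}$ the Bernoulli number, write
\begin{gather*}
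\frac{|\mathrm B_{2k}|}{4k}=\frac N{N'}\ \text{ in lowest terms},\qquad b=2^{2k-2}(2^{2k-1}-1)N .
\end{gather*}
Then $N$ is odd, and an odd prime $p$ divides $N'$ if and only if $p-1$ divides $2k$. The group $bP_{4k}$ is cyclic of order $a_kb$. It is generated by the boundary $\Sigma_M$ of a parallelizable manifold of signature $8$.

A homotopy equivalence $\Psi:X\to Y$ of compact manifolds has a normal invariant $\nn(\Psi)\in[Y,G/O]$, with underlying stable bundle $(\Psi^{-1})^*TX-TY$. Normal invariants are compatible with restriction to transverse submanifolds and with pull-back along smooth bundles, and $\nn(\Psi\Psi')=\nn(\Psi)+(\Psi^{-1})^*\nn(\Psi')$. The kernel of $\Theta_m\to\pi_m(G/O)$ is $bP_{m+1}$, which is zero for even $m$. If $C$ has odd prime order and $n\equiv2\pmod4$, the surgery group $L^s_n(\Z[C])$ is the sum of $\Z_2$ and a free abelian group on which the multisignature is injective \cite[\S13A]{Wall}.

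The determinant of a virtual character $Y=\sum m_\psi\psi$ of a finite abelian group is the character $\det Y=\prod\psi^{m_\psi}$. If $\dim Y=0$, then $\det(XY)=(\det Y)^{\dim X}$.

\section{The determinant of an equivariant index}\label{s:det}

Let $n\ge6$ be even and let $f\in\Diff^+(S^n)$ have finite order. Choose an invariant metric and a lift $\tilde f$ of $f$ to the spin structure. If $f$ has odd order, we take the lift of the same order and identify it with $f$. Let $A$ be the equivariant index of the Dirac operator, and $B$ that of the Dirac operator with coefficients in $T_\C S^n-n$. These are virtual characters of dimension zero of the group generated by $\pm\tilde f$.

Give $T_f$ the locally product metric and the spin structure defined by $\tilde f$. For a self-adjoint operator $\DD$, let $\xi(\DD)$ be half the sum of its eta invariant and the dimension of its kernel. The next lemma is the simplest case of Witten's holonomy formula \cite{Wi}.

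\begin{lemma}\label{l:spec}
Let $D$ be a Dirac operator on $S^n$ with invariant coefficients, whose equivariant index $Y$ has dimension zero. Let $\DD$ be the corresponding operator on $T_f$. Then $e^{2\pi i\xi(\DD)}=\det Y(\tilde f)^{\pm1}$, where the sign depends only on conventions. If $Y=0$, the spectrum of $\DD$ is symmetric, and $\dim\ker\DD$ is twice the dimension of the $\tilde f$-invariant part of $\ker D^+$.
\end{lemma}

\begin{proof}
We have $\DD=\epsilon\, i\partial_s+D$, where $\epsilon$ is the grading. On the orthogonal complement of $\ker D$ this operator is invertible and anticommutes with $\epsilon D|D|^{-1}$. An eigenvalue $e^{2\pi i\theta}$ of $\tilde f$ on $\ker D^\pm$ contributes the progression $\pm2\pi(\theta+\Z)$ to the spectrum, and hence $\pm(\frac12-\theta)$ to $\xi$ modulo $\Z$.
\end{proof}

For the untwisted operator we denote the dimension of this invariant part by $h_f$. The following formula combines the lemma with the spectral description of the Eells--Kuiper invariant \cite{Do}. The second index is needed to see the Bernoulli factor of $b$; compare \cite{Br}.

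\begin{proposition}\label{p:det}
Let $n=4k-2$ and suppose that $[f]=t\,\Sigma_M$. Then
\begin{gather*}
\det A(\tilde f)=e^{\pm2\pi i\,tN/b},\qquad \det B(\tilde f)=e^{\pm2\pi i\,tN'/b}.
\end{gather*}
In particular, the order of the pair $(\det A(\tilde f),\det B(\tilde f))$ is the order of $t$ in $\Z_b$. If $k$ is odd and $A=0$, then $tN/b\equiv h_f\pmod2$.
\end{proposition}

\begin{proof}
The manifold $T_f$ bounds the boundary connected sum $W$ of $D^{n+1}\times S^1$ and a parallelizable manifold of signature $\pm8t$. Both spin structures of $T_f$ extend to $W$. Extend the metric so that it is a product near the boundary.

We claim that the decomposable Pontrjagin forms of top degree integrate to zero over $W$. For $i<k$ the restriction of $p_i$ to $T_f$ comes from an invariant form on $S^n$, which has an invariant primitive $\beta_i$. On $W$ we have $p_i=d\gamma_i$, and $\gamma_i-\beta_i$ is exact on $T_f$ because $H^{4i-1}(T_f;\R)=0$. If $p_I$ is a monomial of complementary degree, then $\int_Wp_ip_I=\int_{T_f}\beta_ip_I$. This vanishes, since the last integrand comes from $S^n$.

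With $y=\int_Wp_k/(2k-1)!$ we therefore get
\begin{gather*}
\int_WL=2^{2k+1}(2^{2k-1}-1)\frac N{N'}\,y,\qquad \int_W\hat A=-\frac N{N'}\,y,\qquad
\int_W\hat A\,\ch(T_\C W-4k)=\pm y .
\end{gather*}
The signature operator of $S^n$ has equivariant index zero, so by Lemma~\ref{l:spec} the signature eta invariant of $T_f$ vanishes. The theorem of Atiyah, Patodi and Singer \cite{APS} gives $\int_WL=\pm8t$, that is, $y=\pm tN'/b$. It also shows that the other two integrals are congruent modulo $\Z$ to the corresponding invariants $\xi$, and Lemma~\ref{l:spec} yields the formulas. For odd $k$ the index of the Dirac operator on $W$ is even, because of the quaternionic structure; and $\xi=h_f$ if $A=0$.
\end{proof}

We shall compute $A$ and $B$ from the fixed point formulas of \cite{AB,AS}. Let $g\ne1$ be an orientation preserving map of $S^n$ whose order is a power of a prime $p$. By Smith theory its fixed point set $F$ is a $\Z_p$-homology sphere of even dimension $2j\ge0$. Hence $F$ is a rational homology sphere, and by the signature theorem its rational Pontrjagin classes vanish. Split the normal bundle formally into oriented planes, with Euler classes $y_i$, on which $g$ acts by roots of unity $\zeta_i\neq1$. Put $\phi(z)=(z^{1/2}-z^{-1/2})^{-1}$. Up to signs that depend only on conventions,
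\begin{gather}\label{e:fix}
A(\tilde g)=\int_F\prod_i\phi(\zeta_ie^{y_i}),\qquad
0=\int_F\prod_i\frac{\zeta_ie^{y_i}+1}{\zeta_ie^{y_i}-1}.
\end{gather}
The square roots are specified by the lift $\tilde g$. The formula for $B$ has the extra factor $\ch_g(T_\C S^n)-n$. The second equation says that the $g$-signature of $S^n$ is zero. We shall use repeatedly that $(z+1)/(z-1)=\phi(z)^2/\phi(z^2)$.

\section{Periodic maps of odd order}\label{s:odd}

In this section $n=2q$ with $q=2k-1$, and $C$ is a cyclic subgroup of $\Diff^+(S^n)$ whose order is a power of an odd prime $p$. Square roots are taken within the roots of unity of odd order. Let $\tau$ be the character of the complexified tangent space at a fixed point of $C$, and put $B_0=B-(\tau-n)A$. Then $\det B_0=\det B$.

Suppose that $g\neq1$ has a fixed point set $F$ of dimension $2j>0$. Let $\nu_\zeta$ be the $\zeta$-eigenbundle of $g$ in $T_\C S^n|_F$, and define
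\begin{gather*}
x(\zeta)=\int_F\ch\nu_\zeta,\qquad \hat x(\zeta)=x(\zeta)-2^{j-1}x(\zeta^{1/2}),\qquad
u_j=\Bigl(z\frac d{dz}\Bigr)^j\log\phi .
\end{gather*}
The numbers $x(\zeta)$ are rational, $x(1)=0$, and $x(\bar\zeta)=(-1)^jx(\zeta)$. The function $u_1=-\frac12\frac{z+1}{z-1}$ and its successors are rational functions over $\mathbb Q$, with $u_j(1/z)=(-1)^ju_j(z)$. Since $F$ has rational cohomology only in degrees $0$ and $2j$, the fixed point formulas become
\begin{gather}\label{e:AB}
A(g)=\frac1{2e(g)}\sum_{\zeta\ne1}x(\zeta)u_j(\zeta),\qquad
B_0(g)=\frac1{e(g)}\sum_{\zeta\ne1}x(\zeta)\,\zeta,
\end{gather}
where $e(g)=\prod_i(\zeta_i^{1/2}-\zeta_i^{-1/2})$. The $g$-signature is a non-zero multiple of the left hand side of
\begin{gather}\label{e:sig}
\sum_{\zeta\ne1}\hat x(\zeta)\,u_j(\zeta)=0 .
\end{gather}
For $g$ of prime order the next lemma is due to Ewing \cite{Ew}.

\begin{lemma}\label{l:ewing}
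We have $\hat x=0$. Thus $x=0$ if $j\ge2$, and $x(\zeta^2)=x(\zeta)$ if $j=1$.
\end{lemma}

\begin{proof}
We use induction on the order of $g$. The sum of $x$ over a fibre of the map $\zeta\mapsto\zeta^p$ is the integral over $F$ of the Chern character of an eigenbundle of $g^p$. If $g^p$ has a larger fixed point set than $g$, this eigenbundle extends over a rational homology sphere of larger dimension, and the integral is zero. Otherwise these sums form the function $x$ of $g^p$, to which the induction hypothesis applies. In both cases $\hat x$ has sum zero over every fibre.

Identify the roots of unity of order $p^\ell$ with $(\Z/p^\ell)^\times$. By what we have just seen, the restriction of $\hat x$ to them is a combination $\sum c_\chi\chi$ of Dirichlet characters of conductor exactly $p^\ell$, with $\chi(-1)=(-1)^j$. Applying the Galois automorphism $\zeta\mapsto\zeta^a$ to \eqref{e:sig}, we obtain for all $a$ prime to $p$
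\begin{gather*}
\sum_{\ell,\chi}c_\chi\,\bar\chi(a)\,S_\chi=0,\qquad
S_\chi=\sum_{m\in(\Z/p^\ell)^\times}\chi(m)\,u_j(e^{2\pi im/p^\ell}).
\end{gather*}
Now $u_j(e^{2\pi i\theta})$ is a non-zero constant times $\sum_{m\in\Z}(\theta+m)^{-j}$, summed symmetrically. So $S_\chi$ is a non-zero multiple of $L(j,\chi)$, which does not vanish. Distinct primitive characters are linearly independent, and so all $c_\chi$ are zero.
\end{proof}

\begin{theorem}\label{t:obstruction}
Let $f\in\Diff^+(S^{4k-2})$ have finite order, with $[f]\in bP_{4k}$. Suppose that the order of $[f]$ is divisible by $p^e$, where $p$ is an odd prime and $e\ge1$. Then the order $d$ of $2$ modulo $p$ is a proper divisor of $2k-1$, and $p^e$ divides $2^d-1$.
\end{theorem}

\begin{proof}
Replacing $f$ by a power, we may assume that it generates a $p$-group $C$ and that $[f]$ has order $p^e$. By Proposition~\ref{p:det} the pair $(\det A,\det B_0)$ has order $p^e$.

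If an element of $C$ has exactly two fixed points, its tangent representations at these points are isomorphic, by the theorem of Atiyah, Bott and Sanchez \cite{AB,Sa}. The two terms in its signature formula are non-zero and cancel, so the isomorphism reverses the orientation. Therefore the contributions to $A$ and $B_0$ cancel as well. Together with Lemma~\ref{l:ewing}, this shows that $A$ and $B_0$ vanish at every element whose fixed point set is not a surface.

The subgroups of $C$ form a chain, so only one surface $F$ occurs. Let $K=\langle g\rangle$ be the subgroup fixing $F$ pointwise, and let $x$ be the function of $g$. If $g^a$ has fixed point set $F$, then $A(g^a)$ and $B_0(g^a)$ are given by \eqref{e:AB}, with the same coefficients $x(\zeta)$ and with $u_1(\zeta^a)$, $\zeta^a$ in place of $u_1(\zeta)$, $\zeta$. In particular $x\ne0$.

The support of $x$ has at most $2(q-1)$ elements and is a union of orbits of the squaring map. The length of an orbit is a multiple of $d$. Since $x(\bar\zeta)=-x(\zeta)$, an orbit in the support differs from its conjugate. Hence $d\le q-1$.

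Next let $\psi_1,\dots,\psi_{q-1}$ be the weights of $C$ on the normal space of $F$ at a fixed point of $C$. The character $\rho=\prod(\psi_i^{1/2}+\psi_i^{-1/2})$ has dimension $2^{q-1}$, and $e(h^2)=\rho(h)e(h)$ if $h$ has fixed point set $F$. By Lemma~\ref{l:ewing} the sums in \eqref{e:AB} do not change when $h$ is replaced by $h^2$. So $A(h)=\rho(h)A(h^2)$ for all $h\in C$. Taking determinants gives $\det A=(\det A)^{2^q}$, and the same holds for $B_0$. Thus $p^e$ divides $2^q-1$, and $d$ is a proper divisor of $q$.

As $d>1$ divides both $p-1$ and $2k-1$, the prime $p$ does not divide $N'$. So $\det B_0$ alone has order $p^e$. Let $p^w$ be the exact power of $p$ in $2^d-1$, and let $p^\ell$ be the least order of a normal eigenvalue of $g$. Put
\begin{gather*}
H=\langle g^{p^\ell}\rangle,\qquad K_1=\langle g^{p^{\max(\ell-w,0)}}\rangle .
\end{gather*}
The elements of $H$ fix more than $F$, so $B_0$ vanishes on $H$. If $g^a\notin K_1$, every normal eigenvalue of $g^a$ has order greater than $p^w$. The orbit of such a root of unity under squaring is invariant under multiplication by $p$-th roots of unity, so its sum is zero. Hence $B_0$ vanishes outside $K_1$.

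It follows that the multiplicity of a character in $B_0$ depends only on its restriction to $K_1$. So $B_0$ is induced from the virtual character $Y=B_0|_{K_1}/[C:K_1]$. Since $C$ has odd order, $\det B_0(f)=\det Y(f^{[C:K_1]})$. But $\det Y$ is trivial on $H$, and $[K_1:H]\le p^w$. Therefore $e\le w$.
\end{proof}

\section{Periodic maps and odd maps of $S^6$}

\begin{theorem}\label{t:six}
Every orientation preserving diffeomorphism of $S^6$ of finite order is isotopic to the identity.
\end{theorem}

\begin{proof}
We have $\Theta_7=bP_8\cong\Z_{28}$, with $N=1$ and $b=28$. By Theorem~\ref{t:obstruction} a periodic class has no $7$-primary part. By Proposition~\ref{p:det} it is therefore enough to show that $A(\tilde g)=0$ whenever the order of $g$ is a power of $2$. We use induction on this order, the case $g=1$ being clear. Let $F$ be the fixed point set of $g$.

If $\dim F=4$, the normal Euler class is rationally zero, and $A(\tilde g)=0$.

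Let $\dim F=2$. If $\zeta_1=\zeta_2=-1$, the integrand in \eqref{e:fix} is even in the $y_i$ and $A(\tilde g)=0$. Otherwise the normal bundle is an equivariant sum of two planes. If $x_1,x_2$ are their Euler numbers, $A(\tilde g)$ is a multiple of $x_1u_1(\zeta_1)+x_2u_1(\zeta_2)$.

Suppose that $\zeta_1$ has smaller order than $\zeta_2$. Then $F$ lies in a rational homology $4$-sphere fixed by a power of $g$. The first plane is the normal bundle of $F$ in it, and the second plane extends over it. So $x_1=x_2=0$.

Suppose that both have order $2^a\ge4$. Orient the planes so that $g^{2^{a-2}}$ acts on both by $i$. The signature equations for this power and for $g$ read
\begin{gather*}
x_1+x_2=0,\qquad \frac{x_1}{\zeta_1-\bar\zeta_1}+\frac{x_2}{\zeta_2-\bar\zeta_2}=0 .
\end{gather*}
Either $x_1=x_2=0$, or $\zeta_2\in\{\zeta_1,-\bar\zeta_1\}$. In the latter case our normalization forces $\zeta_2=\zeta_1$. Again $A(\tilde g)=0$.

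Finally let $F$ consist of two points, with contributions $c_+$ and $c_-$ to $A(\tilde g)$. Let $v$ be the $2$-adic valuation, with $v(2)=1$. Every root of unity $\zeta\ne1$ of $2$-power order satisfies $0<v(1-\zeta)\le1$, so $v(c_\pm)<0$. By induction $A$ vanishes on the subgroup $\langle-1,\tilde g^2\rangle$ of index two in $\langle-1,\tilde g\rangle$. Hence the two extensions of any character of this subgroup have opposite multiplicities in $A$. This shows that
\begin{gather}\label{e:val}
v(A(\tilde g))\ge1 .
\end{gather}

Assume that $-1$ is an eigenvalue at neither point. Then $g^2$ has the same fixed points, and its contributions $c'_\pm$ cancel. The signature equation for $g$ is $c_+^2/c'_++c_-^2/c'_-=0$. So $c_+=\pm c_-$, and \eqref{e:val} excludes the plus sign.

If $-1$ does occur, the fixed point set of $g^2$ is connected, and $g^2$ has the same eigenvalues at both points. The rotation angles of $g$ at the two points can thus be written as $\pi,\theta_1,\theta_2$ and $\pi,\theta_1',\theta_2'$, with $\theta_i'\in\{\theta_i,\theta_i+\pi\}$. With $s_i=2\sin(\theta_i/2)$ and $s_i'=2\sin(\theta_i'/2)$ we have
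\begin{gather*}
2A(\tilde g)=\pm i\Bigl(\frac1{s_1s_2}\pm\frac1{s_1's_2'}\Bigr).
\end{gather*}
Write the bracket as one fraction, whose denominator is $s_1s_2$ times the $s_i'$ with $\theta_i'\ne\theta_i$. This denominator has positive valuation. According as none, one or both of the angles differ, the numerator has the form $2\cos\beta$, $\sqrt2\cdot2\cos\beta$ or $2\cdot2\cos\beta$, where $\beta$ is a dyadic multiple of $\pi$. So it is zero or has valuation at most $2$. By \eqref{e:val} it is zero.
\end{proof}

\begin{theorem}\label{t:oddmap}
If $f\in\Diff^+(S^6)$ satisfies $f(-x)=-f(x)$, then $f$ is isotopic to the identity.
\end{theorem}

\begin{proof}
Multiplication by $-1$ on both disks defines an orientation reversing involution $\iota$ of $\Sigma_f=D^7\cup_fD^7$ with two fixed points. Choose an invariant metric. The bundle map $-d\iota$ preserves the orientation, so it lifts to a map $\tilde\iota$ of the spinor bundle, and $\tilde\iota$ anticommutes with the Dirac operator $\DD$. At the fixed points $\tilde\iota=\pm1$, whence $\tilde\iota^2=1$. By the Atiyah--Bott formula \cite{AB} the trace of $\tilde\iota$ on $\ker\DD$ is $\pm8/2^7\pm8/2^7$. Being an integer, it is zero. So $\ker\DD$ has even dimension and, the spectrum being symmetric, $\xi(\DD)\in\Z$.

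Let $\Sigma_f=t\,\Sigma_M$ bound the parallelizable manifold $W$. On $\Sigma_f$ the form $p_1$ has an invariant primitive $\beta$, and $\int_Wp_1^2=\int_{\Sigma_f}\beta p_1=0$ because $\iota$ reverses the orientation. For the same reason the signature eta invariant vanishes. The computation in Proposition~\ref{p:det} now gives $t/28\equiv\pm\xi(\DD)\equiv0\pmod\Z$.
\end{proof}

\section{Exotic periodic maps of odd prime order}\label{s:construction}

We now show that all the primes allowed by Theorem~\ref{t:obstruction} occur. Again $n=2q$ and $q=2k-1$.

\begin{theorem}\label{t:existence}
Let $p$ be an odd prime such that the order $d$ of $2$ modulo $p$ is a proper divisor of $q$. Then $S^n$ has a diffeomorphism of order $p$, with fixed point set $S^2$, whose class is an element of order $p$ of $bP_{4k}$.
\end{theorem}

The proof takes the rest of this section. Let $C=\Z_p$, let $\omega$ be a non-trivial character of $C$, and let $I$ be the augmentation ideal of $R(C)\otimes\Z_{(p)}$. For $j\ge1$ the quotient $I^j/I^{j+1}$ has order $p$, and the Adams operation $\psi^a$ acts on it by $a^j$. Put $m=q-1$.

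\begin{lemma}\label{l:mu}
There are integers $x_1,\dots,x_m$, and integers $a_1,\dots,a_m$ prime to $p$, such that
$\mu=\sum x_i(\omega^{a_i}-\omega^{-a_i})$ satisfies $\psi^2\mu=\mu$ and $\mu\in I^q\smallsetminus I^{q+1}$.
\end{lemma}

\begin{proof}
Write $q=ds$. Both $d$ and $s$ are odd and at least $3$. Let $P\subset I$ be the submodule on which $\psi^2=1$ and $\psi^{-1}=-1$, and let $P_j=P\cap I^j$. These two operations generate a group of order prime to $p$. So $P_j/P_{j+1}$ has order $p$ if $j$ is an odd multiple of $d$, and is zero otherwise. Thus $P/P_{q+1}$ has length $(s+1)/2$, and $P_q\ne P_{q+1}$.

The module $P$ is spanned by the sums $\sum_{i<d}(\omega^{2^ia}-\omega^{-2^ia})$. At most $(s+1)/2$ of them suffice to generate $P/P_{q+1}$, and an integral combination of these lies in $P_q\smallsetminus P_{q+1}$. It involves at most $d(s+1)/2\le d(s-1)\le m$ pairs of characters. We fill up with terms for which $x_i=0$.
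\end{proof}

For example, if $p=7$ and $n=18$ one can take $\mu=7(\omega+\omega^2+\omega^4-\omega^{-1}-\omega^{-2}-\omega^{-4})$. Note that we are free to multiply all the $x_i$ by an integer prime to $p$. With $H$ the Hopf line bundle over $S^2$, put
\begin{gather*}
V=\bigoplus_i\omega^{a_i},\qquad \nu=\bigoplus_iH^{x_i}\otimes\omega^{a_i},\qquad L=S(V)/C .
\end{gather*}
The bundle $\nu$ will be the normal bundle of the fixed point set. Our model is the linear $n$-sphere
\begin{gather*}
S=S(\R^3\oplus V)=(S^2\times D(V))\cup(D^3\times S(V)),
\end{gather*}
with a base point $*$ in the fixed $S^2$. For $C$-spaces $X$ and $E$ we write $X_E=X\times_CE$.

\begin{lemma}\label{l:fht}
After doubling the $x_i$, there is an equivariant fibre homotopy equivalence $\Phi:S(\nu)\to S^2\times S(V)$ which is the identity over a disk around $*$.
\end{lemma}

\begin{proof}
An equivariant fibre map in the opposite direction is a section of an $S^{2m-1}$-bundle over the $(2m+1)$-manifold $S^2\times L$, prescribed near $*\times L$. The first obstruction is the Euler class. In terms of generators $c\in H^2(L)$ and $c'\in H^2(S^2)$ it is
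\begin{gather*}
\prod_i(a_ic+x_ic')=\Bigl(\prod_ia_i\Bigr)\Bigl(\sum_ix_i/a_i\Bigr)\,c'c^{m-1}\in H^{2m}(S^2\times L)\cong\Z_p .
\end{gather*}
Since $\psi^2\mu=\mu$, the residue $\sum x_i/a_i$ is unchanged by multiplication with $2$, so it vanishes. The only other obstruction lies in $H^{2m+1}(S^2\times L;\Z_2)$, and it is killed by pulling back along a map $S^2\to S^2$ of degree two. On each fibre the resulting map is equivariantly homotopic to the identity. So it has an equivariant fibre homotopy inverse $\Phi$.
\end{proof}

Applying the Borel construction to $\Phi$, we get a class $\nn_0\in[S^2\wedge BC_+,G/O]$ with underlying bundle $\nu-V$. The normal invariants of $\Phi_E$ and of its radial extension to the disk bundles are pulled back from $\nn_0$, for every free $C$-sphere $E$. The next lemma is the key step.

\begin{lemma}\label{l:theta}
There is a map $\theta:S_{EC}\to(G/O)_{(p)}$ that restricts to $\nn_0$ on $S^2\times BC$ and is null-homotopic on $S_{S^1}$, where $S^1\subset EC$ is a circle with a free linear action.
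\end{lemma}

\begin{proof}
We localize at $p$ throughout. The complexification of $\nu-V$ is $\mu\beta\in\widetilde{KU}_C(S^2)$, where $\beta$ is the Bott class. Since $\psi^2(\mu\beta)=2\mu\beta$, we have $(\psi^2-1)(\nu-V)=\nu-V$ in $\widetilde{KO}_C(S^2)$.

By the Thom isomorphism, the image of $\widetilde{KU}_C(S)$ in $\widetilde{KU}_C(S^2)$ is generated by $\prod(1-\omega^{a_i})\beta$, so it equals $I^m\beta$. It contains $\mu\beta$. Half the realification of a preimage is a class $y\in\widetilde{KO}_C(S)$ that restricts to $\nu-V$. We regard $y$ as a map $S\wedge_CEC_+\to BSO$.

By the Adams conjecture (see \cite[Ch.~5]{MM}), the map $\psi^2-1:BSO\to BSO$ lifts to a map $\gamma:BSO\to G/O$. Put $\theta=\gamma\circ y$. On $S^2\wedge BC_+$ the classes $\theta$ and $\nn_0$ have the same underlying bundle, so their difference comes from $[S^2\wedge BC_+,SG]$. By the Segal conjecture \cite{Ca}, this set is the sum of the $p$-primary parts of $\pi_2^s$ and $\pi_2^s(BC_+)$, which are zero. Finally $S\wedge_CS^1_+\simeq S^n\vee S^{n+1}$. The homotopy groups of $BSO$ vanish at $p$ in these two degrees, so $y$ is null-homotopic there.
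\end{proof}

\begin{lemma}\label{l:diffeo}
After multiplying the $x_i$ by an integer prime to $p$, we can choose $\Phi$ so that $\Phi/C:S(\nu)/C\to S^2\times L$ is homotopic to a diffeomorphism.
\end{lemma}

\begin{proof}
Over the complement of the disk around $*$, the map $\Phi/C$ is a simple homotopy equivalence, being freely homotopic to a diffeomorphism. It defines an element $\mathfrak s$ of the middle term in the exact sequence of abelian groups
\begin{gather*}
L^s_n(\Z[C])\longrightarrow\mathcal S(D^2\times L,\partial)\longrightarrow[S^2\wedge L_+,G/O].
\end{gather*}
Pulling $\nu$ and $\Phi$ back along a self-map of $S^2$ multiplies both $\mathfrak s$ and the $x_i$ by its degree. So it suffices to show that $\mathfrak s$ has finite order prime to $p$.

The normal invariant of $\mathfrak s$ is the restriction of $\nn_0$ to $S^2\times L$. The map $S^2\times L\simeq(S^2\times S(V))_{EC}\to S_{EC}$ factors, up to homotopy, both through $S^2\times BC$ and through $D^3\times L$. By Lemma~\ref{l:theta} the normal invariant is therefore, at $p$, pulled back from $L$. It is trivial on $*\times L$, so it is trivial at $p$. After passing to a multiple prime to $p$, we may assume that $\mathfrak s$ is the image of some $\vartheta\in L^s_n(\Z[C])$.

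Then there is a normal cobordism $Z$ from $S(\nu)/C$ to $S^2\times L$ with surgery obstruction $\pm\vartheta$. Up to sign, the multisignature of $\vartheta$ is the equivariant signature of the closed manifold $D(\nu)\cup\tilde Z\cup(D^3\times S(V))$. Here the fixed point set is $S^2$, and the function $x$ of Section~\ref{s:odd} is given by the coefficients of $\mu$. Since $\psi^2\mu=\mu$, we have $\hat x=0$, so the $g$-signature vanishes for $g\ne1$. It vanishes for $g=1$ because $n\equiv2\pmod4$. Hence $2\vartheta=0$ and $2\mathfrak s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:existence}]
Use the lift of the diffeomorphism in Lemma~\ref{l:diffeo} to form
\begin{gather*}
M=D(\nu)\cup(D^3\times S(V)).
\end{gather*}
There is an equivariant map $\Psi:M\to S$ which is a homotopy equivalence. On $D(\nu)$ it is the radial extension of $\Phi$, modified in a collar by the homotopy of the lemma, and on $D^3\times S(V)$ it is the identity. We first correct $M$ so that $\nn(\Psi_{S^1})$ vanishes at $p$.

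Let $E\supset S^1$ be a free linear $C$-sphere of large dimension. At $p$, the class $\nn(\Psi_E)-\theta$ is trivial on $(S^2\times D(V))_E$, so it comes from the quotient $S^3\wedge(S(V)_E)_+$. The bundle $S(V)_E\to L$ has highly connected fibres, so the inclusion $S(V)_{S^1}\subset S(V)_E$ factors up to homotopy through the projection to $L$. As $\theta$ is trivial on $S_{S^1}$, we conclude that at $p$
\begin{gather*}
\nn(\Psi_{S^1})=\kappa^*z\quad\text{for some } z\in[S^3\wedge L_+,G/O]_{(p)},
\end{gather*}
where $\kappa:S_{S^1}\to S/C\to S^3\wedge L_+$ is the projection followed by the collapse.

The group $[S^3\wedge L_+,G/O]$ is finite, because $S^3\wedge L_+$ has reduced rational cohomology only in degrees $3$ and $n$. So we may regard $z$ as an element of $p$-power order in it. The surgery obstruction is a homomorphism from this group to $L^s_n(\Z[C])$, which has no odd torsion. Hence $-z$ is the normal invariant of a homotopy equivalence $X\to D^3\times L$ that is a diffeomorphism on the boundary. Replace the piece $D^3\times S(V)$ of $M$ by the universal cover of $X$. By the composition formula, the new map $\Psi$ satisfies $\nn(\Psi_{S^1})=0$ at $p$.

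Restricting to a fibre of $S_{S^1}\to S^1/C$, we see that the homotopy sphere $M$ has trivial normal invariant at $p$. Since $n$ is even, $M$ has order prime to $p$ in $\Theta_n$. Choose $\Sigma\in\Theta_n$ of order prime to $p$ with $p\Sigma=-M$, and replace $X$ by $X\#\Sigma$. This does not affect normal invariants at $p$, and now $M$ is diffeomorphic to $S^n$.

The manifold $M_{S^1}$ is the mapping torus of a generator $f$ of $C$, and $S_{S^1}\cong S^n\times S^1$. Every self-equivalence of $S^n\times S^1$ is homotopic to a diffeomorphism. So the standard equivalence $(S^n\times S^1)\#\pm\Sigma_f\to S^n\times S^1$ has trivial normal invariant at $p$. The top cell of $S^n\times S^1$ splits off stably, and therefore the same holds for $\Sigma_f$. As $p[f]=0$, it follows that $[f]\in bP_{4k}$.

It remains to see that $[f]\ne0$. The element $e=\prod(\omega^{a_i/2}-\omega^{-a_i/2})$ generates $I^m$. By Lemma~\ref{l:mu} we have $\mu=eY$ with $Y\in I\smallsetminus I^2$, and \eqref{e:AB} gives $B_0=\pm Y$. The determinant identifies $I/I^2$ with the character group of $C$. Thus $\det B(f)\ne1$, and $[f]\ne0$ by Proposition~\ref{p:det}.
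\end{proof}

\section{Involutions}

\begin{lemma}\label{l:inv}
If $n\ge6$ is even and $f\in\Diff^+(S^n)$ is an involution, then $A=0$.
\end{lemma}

\begin{proof}
Suppose that the fixed point set $F$ has positive dimension. All $\zeta_i$ are $-1$, so the integrand in \eqref{e:fix} is a polynomial in the Pontrjagin classes of the normal bundle. These vanish rationally, since those of $F$ and $S^n$ do. If $F$ consists of two points, then $|A(\tilde f)|$ is $0$ or $2^{1-n/2}$. Since $A(\tilde f)\in\Z[i]$, it is $0$.
\end{proof}

Exotic involutions can nevertheless be obtained from Bredon's pairing \cite{Bre}, that is, from composition in $\Theta_*=\pi_*(Top/O)$. Let $\eta$ be the Hopf map. For $z\in S^1$ let $R_z$ be scalar multiplication on a non-zero summand $\C^{2a}$ of $\R^{n+1}$.

\begin{lemma}\label{l:bredon}
Let $n\ge6$ and let $\Sigma\in\Theta_n$ satisfy $2\Sigma=0$. Starting from the linear involution $R_{-1}$, form the equivariant connected sum $M=S^n\#\Sigma\#\Sigma\cong S^n$ along a free orbit. The resulting involution $f$ has $[f]=\Sigma\circ\eta$.
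\end{lemma}

\begin{proof}
The map $(x,z)\mapsto(R_z^{-1}x,z^2)$ identifies $S^n\times_{\Z_2}S^1$ with $S^n\times S^1$. The mapping torus $M\times_{\Z_2}S^1$ is a smoothing of this manifold, obtained by inserting $\Sigma$ along the circle $z\mapsto(R_z^{-1}x_0,z^2)$, framed by $dR_z^{-1}$. It is classified by the Pontrjagin--Thom map $S^n\times S^1\to S^n$ of the circle, followed by $\Sigma:S^n\to Top/O$.

Give $S^n\times S^1$ the product of the standard stable framing and the Lie framing. The loop $R_z$ is null-homotopic in $SO(n+1)$, so our circle inherits the Lie framing and represents $\eta$. Two parallel copies of $x_0\times S^1$ represent $2\eta=0$. Stably, the Pontrjagin--Thom map is therefore twice the projection plus $\eta$ on the top cell. Since $Top/O$ is an infinite loop space and $2\Sigma=0$, we get $T_f\cong(S^n\times S^1)\#(\Sigma\circ\eta)$. Surgery on a generator of the fundamental group now gives $\Sigma_f=\pm\Sigma\circ\eta=\Sigma\circ\eta$.
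\end{proof}

Let $\alpha$ denote the mod $2$ index of the Dirac operator in dimensions $8l+1$ and $8l+2$ \cite{AS}. For $l\ge1$ there is an element $\Sigma_\mu\in\Theta_{8l+1}$ of order two such that
\begin{gather*}
\alpha(\Sigma_\mu)\ne0,\qquad\alpha(\Sigma_\mu\circ\eta)\ne0,\qquad\Sigma_\mu\circ\eta^2\in bP_{8l+4}.
\end{gather*}
It represents Adams' class $\mu_{8l+1}$, whose product with $\eta^2$ lies in the image of $J$ (see \cite{Ad} and \cite[\S5.3]{Ra}). It can be chosen of order two because $bP_{8l+2}$ is a direct summand of $\Theta_{8l+1}$ \cite{Br}.

\begin{theorem}\label{t:inv}
The element of order two in $bP_{4k}$ is represented by an involution of $S^{4k-2}$ if and only if $k$ is odd; the fixed point set can then be taken to be $S^2$. An involution $f\in\Diff^+(S^{8l})$, $l\ge1$, always has $\alpha(\Sigma_f)=0$.
\end{theorem}

\begin{proof}
Let $k$ be even. The element of order two has $t=b/2$, so Proposition~\ref{p:det} would give $\det A(\tilde f)=-1$. This contradicts Lemma~\ref{l:inv}.

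Let $k=2l+1$. Apply Lemma~\ref{l:bredon} to $\Sigma=\Sigma_\mu\circ\eta$, with $a=k-1$. The involution $f$ has fixed point set $S^2$, its class lies in $bP_{4k}$, and $\tilde f^2=1$. The parity of $h_f$ is the mod $2$ index of the Dirac operator on invariant spinors, which is an invariant of equivariant spin bordism. The manifold $M$ is equivariantly spin bordant to the disjoint union of the linear sphere and $\Z_2\times\Sigma$. So $h_f\equiv\alpha(\Sigma)\equiv1$. By Lemma~\ref{l:inv} and Proposition~\ref{p:det} the number $tN/b$ is odd, and thus $t\ne0$ in $\Z_{2b}$.

In dimension $8l$, Lemmas~\ref{l:spec} and~\ref{l:inv} show that the Dirac operator of $T_f$ has a kernel of even complex dimension. Hence $\alpha(T_f)=0$. Since $S^{8l}\times S^1$ bounds with either spin structure, $\alpha(\Sigma_f)=0$.
\end{proof}

\section{The realization problem}\label{s:real}

It remains to realize different primes by commuting maps.

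\begin{theorem}\label{t:main}
Let $k\ge2$. The subgroup of order $r_k$ of $bP_{4k}$ lifts to $\Diff^+(S^{4k-2})$. Conversely, if a subgroup of $bP_{4k}$ of order $r$ lifts, or if $r$ is odd and is the order of a periodic class in $bP_{4k}$, then every prime factor of $r$ divides $r_k$, and every odd prime whose square divides $r$ is a Wieferich prime.
\end{theorem}

\begin{proof}
The converse part follows from Theorems~\ref{t:obstruction} and~\ref{t:inv}.

Let $p_1,\dots,p_s$ be the prime factors of $r_k$. The odd ones divide $2^q-1$, where $q=2k-1$, so $s\le q$. Theorems~\ref{t:existence} and~\ref{t:inv} provide maps $f_i$ of order $p_i$ on copies $M_i$ of $S^{2q}$, with fixed point set $S^2$, such that $[f_i]\in bP_{4k}$ has order $p_i$. The tangent representation of $f_i$ at a fixed point is a sum of $q$ complex lines, exactly one of which is trivial. Number the lines so that this is the $i$-th one. Together these representations define a diagonal action of $C=\prod\Z_{p_i}$ on $\C^q$, and hence on its one-point compactification $S^{2q}$.

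A non-zero point on the $i$-th coordinate axis has isotropy group exactly $\Z_{p_i}$, and its tangent representation is that of $f_i$. For each $i$, form the equivariant connected sum with $C\times_{\Z_{p_i}}M_i$ along the orbit of such a point. The trivial summand allows us to match the orientations. The result is again the standard sphere.

As a $\Z_{p_i}$-manifold it is the connected sum, at fixed points, of a linear sphere and $r_k/p_i$ copies of $M_i$. Indeed, the other summands are standard spheres attached along free orbits of $\Z_{p_i}$, and they change nothing. Isotopy classes add under such a connected sum: deform each map to the identity near the fixed point, using the same path of rotations on both sides of the neck. So the generator of $\Z_{p_i}$ has the class $(r_k/p_i)[f_i]$, which has order $p_i$. Therefore $C$ maps isomorphically onto the subgroup of order $r_k$ of $bP_{4k}$.
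\end{proof}

\begin{theorem}\label{t:nielsen}
If $n\ge6$ and $n\equiv0,2,6\pmod8$, the projection $\Diff^+(S^n)\to\pi_0\Diff^+(S^n)$ does not split. If $n=4k-2\ge6$, no generator of $bP_{4k}$ is periodic. For $n=23$ the group $\pi_0\Diff^+(S^n)$ is non-trivial and the projection splits.
\end{theorem}

\begin{proof}
By Zsigmondy's theorem \cite{Zs} there is a prime $p$ modulo which $2$ has order exactly $2k-1$. It divides the order of $bP_{4k}$, so by Theorem~\ref{t:obstruction} no generator is periodic. For $n=8l$ a splitting would represent $\Sigma_\mu$ by an involution, contrary to Theorem~\ref{t:inv}.

The group $\Theta_{24}\cong\Z_2$ is detected by the product $\eta^*\sigma\eta$ in the stable $24$-stem, where $\eta^*$ detects $\Theta_{16}\cong\Z_2$ and $\sigma$ is the octonionic Hopf map \cite[Ch.~11]{BR}. Apply Lemma~\ref{l:bredon} to the composition of the exotic $16$-sphere with $\sigma$.
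\end{proof}

Our arguments leave two natural cases undecided. For $n\equiv4\pmod8$ the obvious candidate for an obstruction is the Kervaire sphere, which the indices used here do not see.

\begin{question}
Can an exotic Kervaire sphere of dimension $8l+5$ be represented by an involution of $S^{8l+4}$?
\end{question}

For maps of even order an eigenvalue $-1$ can make the signature equation empty. On $S^6$ the low dimension made up for this, but in general there is room for non-zero normal Chern classes.

\begin{question}
Which $2$-primary classes of $bP_{4k}$ are periodic? In particular, does the subgroup of order four lift for some odd $k$?
\end{question}

\end{document}
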